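\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZP}{\mathbb{Z}_p}
\newcommand{\QP}{\mathbb{Q}_p}
\newcommand{\CP}{\mathbb{C}_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
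\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fD}{\mathfrak{D}}

\begin{document}

\title[Norm maps and $\ZP$-extensions]{On the norm map for formal groups and abelian varieties in $\ZP$-extensions of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K_\infty/K$ be a ramified $\ZP$-extension of a finite extension of $\QP$. Let $G$ be a commutative formal group of any dimension and height over $\cO_K$, or an abelian variety over $K$ with any reduction. We prove that, for large $n$, the norms from the $n$-th layer have index $p^{\lambda n+\nu(n)}$ in $G(K)$ with $\nu$ periodic. We compute $\lambda$ from the universal norms, the Dieudonn\'e slopes and the Hodge filtration. This answers, for such towers, the norm problem of Mazur and Hazewinkel. We also bound the norm index of an arbitrary finite extension from below in terms of its different, and we locate the layer over which a torsor under a supersingular abelian variety acquires a point.
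\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime and $K$ a finite extension of $\QP$. We normalize the valuation of $\CP$ by $v(p)=1$, and we write $\cO_M$ and $\fm_M$ for the integers and the maximal ideal of a valued field $M$. Let $K_\infty=\bigcup K_n$ be a ramified $\ZP$-extension of $K$, where $[K_n:K]=p^n$. Throughout, $G$ is either a commutative formal Lie group over $\cO_K$, in which case $G(M)$ means $G(\fm_M)$, or an abelian variety over $K$. Summing conjugates gives the subgroups
\[ N_n=N_{K_n/K}\,G(K_n), \qquad N_\infty=\bigcap_{n} N_n \]
of $G(K)$. Since $N_n$ contains $p^nG(K)$, its index is a finite power of $p$.

We first recall what is known about these groups. For $\widehat{\mathbb{G}}_m$ they are described by local class field theory. Mazur \cite[\S 4]{Maz} needed them for abelian varieties in order to control Selmer groups, and he treated good ordinary reduction, where the index is bounded; see also Lubin and Rosen \cite{LR}. Referring to Mazur's work, Hazewinkel \cite[\S 1]{H1} posed the problem of determining the cokernel of the norm for an arbitrary commutative group. His papers \cite{H1,H2,H3,H4} treat formal groups of dimension one. For height $h\geq 2$ they give
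\[ [G(K):N_n]=p^{(1-1/h)[K:\QP]\,n+O(1)}, \]
with an exact formula for the cyclotomic $\ZP$-extension of $\QP$.

In higher dimension, the group $N_\infty$ of universal norms was described by Schneider \cite{Sch} and, for all deeply ramified extensions, by Coates and Greenberg \cite{CG}. These results give the limit of the groups $N_n$, but not the rate at which it is approached. Systems of points with prescribed norm relations were constructed by Perrin-Riou \cite{PR}, Knospe \cite{Kn} and Kobayashi \cite{Ko}. The idea of studying such systems through the special fibre, which we use below, goes back to these works. To our knowledge, no formula for the index has been available for general $G$, $K$ and $K_\infty$, even up to a bounded factor.

To state one, let $\ft$ be the Lie algebra of $G$ over $K$, let $\log:G(K)\to\ft$ be the logarithm, and put
\[ \fu=\QP\cdot\log N_\infty . \]
Over a finite Galois extension $K'/K$, let $\cG$ be either $G$ itself or the formal group of a semistable model of $G$. The dual of the rational Dieudonn\'e module of the special fibre of $\cG$, with scalars extended to $K'$, maps to $\ft\otimes_KK'$. In finite height this map is the quotient by the Hodge filtration. The image of the part of slope $s$ descends to a $K$-subspace
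\[ \ft_s\subseteq\ft \qquad (0<s\leq 1). \]
Slopes are normalized so that a one-dimensional group of height $h$ has slope $1/h$; Section~\ref{s:quasi} gives a definition by power series. The sum of the $\ft_s$ need not be direct. For a $\QP$-subspace $X\subseteq\ft$ we put $X^\circ=X\cap\log G(K)$, and $\codim X$ denotes its codimension over $\QP$. For two sequences of lattices, $A_n\asymp B_n$ means that $p^CA_n\subseteq B_n\subseteq p^{-C}A_n$ with $C$ independent of $n$.

\begin{thm}
There is a periodic function $\nu$ such that, for all large $n$,
\[ [G(K):N_n]=p^{\lambda n+\nu(n)}, \qquad\text{where}\quad \lambda=\int_0^1\codim\Big(\fu+\sum_{t<s<1}\ft_s\Big)\,dt. \]
Moreover,
\[ \log N_n\ \asymp\ \fu^\circ+\sum_{0<s<1}p^{\lfloor(1-s)n\rfloor}\,\ft_s^\circ+p^n\,\ft^\circ. \]
If $G$ is an abelian variety with potentially good reduction, then $\fu=\ft_1$. In that case $\lambda$ is the same for all ramified $\ZP$-extensions of $K$.
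\end{thm}

In dimension one this replaces Hazewinkel's error term by a periodic function. In higher dimension $\lambda$ is not determined by the special fibre: two lifts of one formal group can have different exponents (Remark~\ref{r:lift}).

For a finite extension that need not lie in a tower we obtain an inequality. Let $\fD_{F/K}$ denote the different.

\begin{thm}
Let $G$ be a formal group, or an abelian variety with potentially good reduction. There is a constant $C$ such that every finite extension $F/K$ satisfies
\[ [G(K):N_{F/K}G(F)]\geq p^{\lambda_0v(\fD_{F/K})-C}, \qquad\text{where}\quad \lambda_0=\int_0^1\codim\Big(\sum_{s>t}\ft_s\Big)\,dt. \]
\end{thm}

This is a quantitative counterpart of the theorem of Coates and Greenberg. By the first theorem, $\lambda_0$ cannot be improved when $\fu=\ft_1$.

Finally, we apply the first theorem to torsors. If $A$ has potentially supersingular reduction, a torsor under $A$ of period $p^m$ first acquires a point in the layer $K_n$ with $n=2m+O(1)$. Its index is therefore at most a constant times the square of its period, in every dimension.

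\section{Points over the Field of Norms}\label{s:norms}

The aim of this section is to express $\log N_n$ through points in characteristic $p$, where passing from one layer to another is a power of Frobenius.

Choose a finite Galois extension $K'/K$ such that $K'_\infty=K'K_\infty$ is totally ramified over $K'$ and such that $G$, if it is an abelian variety, has split semistable reduction over $K'$. Let $k$ be the residue field of $K'$ and $q=p^f$ its order. We only consider $n$ with $K'\cap K_\infty\subseteq K_n$, and we put
\[ K'_n=K'K_n,\qquad \Delta=\Gal(K'_\infty/K_\infty)=\Gal(K'_n/K_n). \]
Let $L$ be the completion of $K'_\infty$. We use three results of Tate \cite[\S\S 3.1--3.2]{T}.
\begin{enumerate}
\item[(T1)] We have $v(\fD_{K_n/K})=n+O(1)$ and $v(\fD_{K'_{n+1}/K'_n})\to1$.
\item[(T2)] The maps $[K'_n:K']^{-1}\Tr_{K'_n/K'}$ extend to a continuous map $R':L\to K'$.
\item[(T3)] If $M/K_\infty$ is finite, then $\Tr_{M/K_\infty}\cO_M\supseteq\fm_{K_\infty}$.
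\end{enumerate}
Let $R=[K':K]^{-1}\Tr_{K'/K}\circ R'$. This map is $\Delta$-invariant and restricts to $p^{-n}\Tr_{K_n/K}$ on $K_n$. Applying it to coefficients, we have
\begin{equation}\label{e:trace}
\log N_n=p^n\,R\big(\log G(K_n)\big).
\end{equation}

In any valued field we write $I_b=\{x:v(x)\geq b\}$. Fix $c$ with $0<c\leq1/p$ and $\fm_{K'}\subseteq I_c$. Let $L^\flat=\varprojlim_{x\mapsto x^p}L$. It is a complete perfect valued field containing $k$. The first projection $y\mapsto y^\sharp$ is multiplicative, preserves valuations, and induces an injective ring homomorphism $\cO_{L^\flat}/I_c\to\cO_L/I_c$.

The first lemma is the part of the theory of Fontaine and Wintenberger \cite{W} that we need. The estimate \eqref{e:norm} on which it rests also appears in \cite[\S 3]{AW}.

\begin{lemma}\label{l:field}
For large $n$ there are $\Delta$-stable subfields $E_n=k((z_n))$ of $L^\flat$, with $z_{n+1}^p=z_n$, such that $\sharp$ induces $\Delta$-equivariant isomorphisms
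\[ \cO_{E_n}/I_c\simeq\cO_{K'_n}/I_c,\qquad E_n^\times/(1+I_c)\simeq (K'_n)^\times/(1+I_c). \]
The first is an isomorphism of $k$-algebras.
\end{lemma}

\begin{proof}
By compactness there is a norm coherent sequence of uniformizers $\pi_n\in K'_n$. For $1\neq\sigma\in\Gal(K'_{n+1}/K'_n)$ we have
\[ (p-1)\,v(\sigma\pi_{n+1}-\pi_{n+1})=v(\fD_{K'_{n+1}/K'_n}). \]
By (T1), $v(\sigma\pi_{n+1}/\pi_{n+1}-1)$ tends to $1/(p-1)>c$. Taking the product over $\sigma$ gives, for large $n$,
\begin{equation}\label{e:norm}
\pi_n/\pi_{n+1}^p\in1+I_c.
\end{equation}
Hence $\varpi_n=\lim_j\pi_{n+j}^{p^j}$ exists, lies in $\pi_n(1+I_c)$, and satisfies $\varpi_{n+1}^p=\varpi_n$. Put $z_n=(\varpi_n,\varpi_{n+1},\dots)$. Since $z_n^\sharp=\varpi_n$ and $K'_n$ has residue field $k$, we obtain the two isomorphisms.

Let $\sigma\in\Delta$. Then $(\sigma z_{n+j})^\sharp\equiv\sigma\pi_{n+j}\bmod I_c$, so $\sigma z_{n+j}\in\cO_{E_{n+j}}+I_c$. Raising to the power $p^j$ gives $\sigma z_n\in\cO_{E_n}+I_{p^jc}$ for every $j$. Thus $\sigma z_n\in E_n$.
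\end{proof}

We next attach to $G$ a group $S$ over $\cO_{K'}$ with a semilinear action of $\Delta$. If $G$ is a formal group, let $S=\cG=G_{\cO_{K'}}$, with points taken in maximal ideals, and put $Y=\Lambda=0$. If $G$ is an abelian variety, let $S$ be its Raynaud extension \cite[\S 1]{BL}. This is an extension of an abelian scheme by a split torus, whose cocharacter group we call $Y$, and its formal group is $\cG$. In both cases there are compatible $\Delta$-equivariant exact sequences
\begin{equation}\label{e:raynaud}
0\to\Lambda\to S(K'_n)\to G(K'_n)\to0,
\end{equation}
where $\Lambda$ is free of finite rank and independent of $n$. The logarithm of $G$ extends by continuity to $\log:S(L)\to\ft\otimes_KL$. It is bounded on $\cG(I_b)$ for each $b>0$.

Put $Q_n=S_k(E_n)$, $Q=\bigcup Q_n$ and $E_\infty=\bigcup E_n$. Lemma~\ref{l:field} gives compatible $\Delta$-equivariant isomorphisms
\begin{equation}\label{e:tilt}
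Q_n/\cG_k(I_c)\simeq S(K'_n)/\cG(I_c).
\end{equation}
For a formal group this is immediate. For a Raynaud extension and a complete valued field $M$, the group $S(M)$ is the sum of $S(\cO_M)$ and $Y\otimes M^\times$, amalgamated over $Y\otimes\cO_M^\times$. By smoothness, $S(M)/\cG(I_c)$ is then the sum of $S_k(\cO_M/I_c)$ and $Y\otimes M^\times/(1+I_c)$, amalgamated over $Y\otimes(\cO_M/I_c)^\times$. The same holds in characteristic $p$, and \eqref{e:tilt} follows. For $b\leq c$, we write $x\equiv y\bmod I_b$ when $x\in S(L)$ and $y\in Q$ correspond modulo $\cG(I_b)$.

Let $\Phi$ be the $q$-power Frobenius endomorphism of $S_k$. On $Q$ it is induced by the $q$-th power map of $E_\infty$. It therefore commutes with $\Delta$ and gives bijections
\begin{equation}\label{e:frob}
\Phi:Q_{n+f}\xrightarrow{\ \sim\ }Q_n.
\end{equation}

To take $\Delta$-invariants in \eqref{e:tilt} we use Tate's averaging argument, as in \cite[\S 3]{CG}.

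\begin{lemma}\label{l:descent}
Let $b>0$, let $n$ be large in terms of $b$, and take all points in $K'_n$ or all points in $E_n$. Then every cocycle $\Delta\to\cG(I_b)$ is the coboundary of an element of $\cG(I_{b/2})$. Consequently:
\begin{enumerate}
\item[(i)] for large $n$, the groups $S(K'_n)^\Delta$ and $Q_n^\Delta$ have the same image modulo $I_{c/2}$;
\item[(ii)] the union of the groups $S(K'_n)^\Delta$ is dense in $S(L)^\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=\min(b,c)/4$. By (T3), for large $n$ there is $\beta\in\cO_{K'_n}$ whose trace under $\Delta$ has valuation at most $\varepsilon$. By Lemma~\ref{l:field} there is such an element in $\cO_{E_n}$ too. Dividing by the trace, we find in either field an $\alpha$ with $\sum_{\tau\in\Delta}\tau\alpha=1$ and $v(\alpha)\geq-\varepsilon$.

For each $b'>0$, the quotient $\cG(I_{b'})/\cG(I_{2b'})$ is the additive group $\Lie(\cG)\otimes I_{b'}/I_{2b'}$, on which $\Delta$ acts semilinearly. Let $\xi$ be a cocycle with values in $\cG(I_{b'})$, where $b'\geq b$. In coordinates, form the ordinary sum $w=\sum_\tau\tau(\alpha)\xi_\tau$. Then $w\in\cG(I_{b'-\varepsilon})$, and the cocycle relation gives
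\[ \xi_\sigma+\sigma w-w\in\cG(I_{2b'-2\varepsilon})\subseteq\cG(I_{3b'/2}). \]
Start with $b'=b$ and repeat. The corrections $w$ have a convergent sum in $\cG(I_{b/2})$, which proves the first assertion.

For (i), take an invariant point on one side of \eqref{e:tilt} and any corresponding point $x$ on the other side. The cocycle $\sigma x-x$ takes values in $\cG(I_c)$. So $x$ can be made invariant without changing it modulo $I_{c/2}$. For (ii), approximate a point of $S(L)^\Delta$ modulo $\cG(I_b)$ by a point of some $S(K'_n)$, and correct it in the same way.
\end{proof}

Let $\cH$ be the largest $p$-divisible formal subgroup of $\cG_k$. It is the image of $[p^a]$ for large $a$ (see \cite{Man}), and it equals $\cG_k$ when the height is finite. Put $P_0=\cH(\fm_{E_\infty})$. On $\cH$ the isogeny $[p]$ divides a power of $\Phi$, so $P_0$ is a $\QP$-vector space. When $G$ is an abelian variety,
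\begin{equation}\label{e:split}
Q=P_0\oplus S_k(k)\oplus\big(Y\otimes z^{\Z[1/p]}\big),
\end{equation}
where $z$ is one of the $z_n$, fixed from now on. In both cases we may thus choose $a$ so that $P=p^aQ$ is uniquely $p$-divisible. Then $Q=P\oplus Q[p^a]$. The projection $y\mapsto y_P$ commutes with $\Delta$ and $\Phi$.

\begin{lemma}\label{l:lift}
There is a $\Delta$-equivariant homomorphism $P\to S(L)$, $y\mapsto y^\natural$, such that $y^\natural\equiv y\bmod I_c$.
\end{lemma}

\begin{proof}
Choose $x_m\in S(L)$ with $x_m\equiv p^{-m}y\bmod I_c$. Then $px_{m+1}-x_m\in\cG(I_c)$. Multiplication by $p$ sends $\cG(I_b)$ into $\cG(I_{\min(b+1,2b)})$. Hence $y^\natural=\lim p^mx_m$ exists, is congruent to $x_0$, and is independent of the choices. The independence gives additivity and equivariance.
\end{proof}

Define the $\Delta$-invariant homomorphism
\[ \rho:P\to\ft,\qquad \rho(y)=R(\log y^\natural), \]
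and put $P_{(n)}=\{y_P:y\in Q_n^\Delta\}$. These groups increase with $n$, their union is $P^\Delta$, and $P_{(n+f)}=\Phi^{-1}P_{(n)}$ by \eqref{e:frob}.

\begin{theorem}\label{t:exact}
There is a $\ZP$-lattice $\cB\subset\ft$ such that, for all large $n$,
\[ \log N_n=p^n\big(\rho(P_{(n)})+\cB\big). \]
\end{theorem}

\begin{proof}
By \eqref{e:raynaud}, the cokernels of the maps $S(K'_n)^\Delta\to G(K_n)$ form an increasing sequence of subgroups of the finite group $H^1(\Delta,\Lambda)$. So there is an $n_1$ such that $G(K_{n_1})$ and the image of $S(K'_n)^\Delta$ generate $G(K_n)$ for all $n\geq n_1$. Put
\[ Z=\{x\in S(L)^\Delta:p^ax\in\cG(I_{c/2})\},\qquad \cB=R(\log Z)+R\big(\log G(K_{n_1})\big). \]
By (T2), $\cB$ is a bounded subgroup of $\ft$. It contains $\ft^\circ=\log G(K)$, so it is a lattice and $\cB/\ft^\circ$ is finite.

By Lemma~\ref{l:descent}(ii) and the continuity of $R\circ\log$, each class of $\cB/\ft^\circ$ meets $R(\log G(K_n))$ for some $n$. Hence $\cB\subseteq R(\log G(K_n))$ for large $n$, and then
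\[ R\big(\log G(K_n)\big)=R\big(\log S(K'_n)^\Delta\big)+\cB. \]
Suppose $x\in S(K'_n)^\Delta$ and $y\in Q_n^\Delta$ are congruent modulo $I_{c/2}$. Since $p^a(y-y_P)=0$, we have $x-(y_P)^\natural\in Z$. Thus $R(\log x)\equiv\rho(y_P)\bmod\cB$. By Lemma~\ref{l:descent}(i), every $x$ and every $y$ occurs in such a pair. The theorem now follows from \eqref{e:trace}.
\end{proof}

\section{The Module of Quasi-logarithms}\label{s:quasi}

We now factor $\rho$ through a finite-dimensional space on which $\Phi$ acts, and then compute its image slope by slope. A power series over $K'$ is called \emph{bounded} if its coefficients are bounded.

\begin{definition}
A \emph{quasi-logarithm} of $\cG$ is a power series $g(X)$ over $K'$ such that its partial derivatives and the series $g(X+_{\cG}X')-g(X)-g(X')$ are bounded. We write $D$ for the $K'$-space of quasi-logarithms modulo bounded series, and $D^*$ for its dual.
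\end{definition}

This description of the rational Dieudonn\'e module is due to Fontaine \cite{F1} and Katz \cite[\S 5]{Ka}. We recall why it depends only on the special fibre.

\begin{lemma}\label{l:taylor}
Suppose $g$ has bounded partial derivatives. Then $g(x)-g(x')$ is bounded uniformly over tuples $x\equiv x'\bmod I_c$ in $\fm_{\CP}$. If $u\equiv u'\bmod\fm_{K'}$ are tuples of integral series without constant term, then $g\circ u-g\circ u'$ is bounded.
\end{lemma}

\begin{proof}
Let $\alpha$ be a multi-index with $\alpha_i\neq0$. The divided derivative $\partial^\alpha g/\alpha!$ is $\alpha_i^{-1}$ times a divided derivative of $\partial_ig$. So the term of index $\alpha$ in Taylor's formula has valuation at least $c|\alpha|-v(\alpha_i)-O(1)$, which is bounded below.
\end{proof}

Thus $D$ is an additive functor of $\cG_k$, and Frobenius acts $K'$-linearly by $(\Phi g)(X)=g(X^q)$. The inclusion $\cH\subseteq\cG_k$ has an inverse up to $[p^a]$, so it induces an isomorphism on $D$.

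Let $x=(x_m)$ be a sequence in $\cG(\fm_{\CP})$ with $px_{m+1}\equiv x_m\bmod I_c$. For a quasi-logarithm $g$, the differences $pg(x_{m+1})-g(x_m)$ are bounded in terms of $g$ alone. Hence
\begin{equation}\label{e:pair}
\langle g,x\rangle=\lim_{m\to\infty}p^mg(x_m)\quad\text{exists, and}\quad v\big(\langle g,x\rangle-p^mg(x_m)\big)\geq m-C_g.
\end{equation}
The pairing is additive in $x$. It depends only on the class of $g$ in $D$ and on the $x_m$ modulo $I_c$.

We need the following form of the comparison theorem for $p$-divisible groups; see Fontaine \cite{F1}, \cite[\S 6]{F2} and, for the limit formula, Colmez \cite[\S 3]{Co}. Suppose $\cG$ has dimension $d$ and finite height $h$. Let $V$ be its rational Tate module, and let $\omega\subseteq D$ be the span of the coordinates of its logarithm.
\begin{enumerate}
\item[(C)] The representation $V$ is crystalline, and $D\simeq D_{\mathrm{dR}}(V^*)$. Under this isomorphism $\Phi$ is the $K'$-linear extension of $\varphi^f$, and
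\[ \mathrm{Fil}^0=D,\qquad \mathrm{Fil}^1=\omega,\qquad \mathrm{Fil}^2=0, \]
with $\dim D=h$ and $\dim\omega=d$. The pairing \eqref{e:pair} on $D\times V$ is the reduction to $\CP$ of the period pairing with values in $B_{\mathrm{dR}}^+$.
\end{enumerate}
In particular $V\otimes\CP\simeq\CP(1)^d\oplus\CP^{h-d}$, and the pairing identifies the second summand with $(D/\omega)^*\otimes\CP$.

For any $\cG$, write $D=\bigoplus D_s$ and $D^*=\bigoplus D_s^*$, where the eigenvalues of $\Phi$ on $D_s$ have valuation $fs$. The numbers $s$ that occur are the slopes of $\cH$. They lie in $(0,1]$, and slope $1$ corresponds to the multiplicative part. Composing linear forms with the logarithm gives a map $(\ft\otimes K')^*\to D$. Let
\[ \pr:D^*\to\ft\otimes_KK' \]
be its transpose. The semilinear action of $\Gal(K'/K)$ commutes with $\Phi$ and $\pr$. Therefore $\pr(D_s^*)=\ft_s\otimes K'$ for a $K$-subspace $\ft_s\subseteq\ft$. This subspace is independent of $K'$, because the formation of $D$ commutes with finite extension of scalars.

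For $y\in P_0$, define $\langle g,y\rangle$ using any points $x_m\in\cG(\fm_L)$ with $x_m\equiv p^{-m}y\bmod I_c$. Then define
\[ \kappa:P_0\to D^*,\qquad \kappa(y)(g)=R'\langle g,y\rangle. \]
This map is functorial in $\cG_k$, so it commutes with $\Phi$. By \eqref{e:pair} with $m=0$, it is bounded on each $\cH(\fm_{E_n})$. Being additive, it is therefore $\QP$-linear. Since $\log y^\natural=\lim p^m\log x_m$, we have
\begin{equation}\label{e:factor}
R'(\log y^\natural)=\pr\kappa(y)\qquad(y\in P_0).
\end{equation}

\begin{proposition}\label{p:onto}
If $q$ is not an eigenvalue of $\Phi$ on $D$, then $\kappa(P_0)=D^*$. In every case $\kappa(P_0)$ contains $D_s^*$ for all $s<1$.
\end{proposition}

\begin{proof}
Over $k$, the group $\cH$ is the product of its multiplicative part and a group whose slopes are less than $1$. Formal groups lift to $\cO_{K'}$, and $\kappa$ is functorial in the special fibre. It is therefore enough to prove the first assertion for an arbitrary formal group $\cG$ of finite height over $\cO_{K'}$. All cohomology below is continuous.

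Let $U=\varprojlim_{[p]}\cG(\fm_{\CP})$. This is a $\QP$-Banach space. It is isomorphic to $\cG_k(\fm_{\CP^\flat})$ as a topological Galois module, and $x\mapsto\log x_0$ gives an exact sequence
\[ 0\to V\to U\to\omega^*\otimes\CP\to0 \]
(see \cite[Chapter 4]{FF}). The pairing \eqref{e:pair} defines a continuous equivariant map $\theta:U\to D^*\otimes\CP$. It maps this sequence to
\[ 0\to(D/\omega)^*\otimes\CP\to D^*\otimes\CP\to\omega^*\otimes\CP\to0, \]
and is the identity on the last term. Let $\Gamma=\Gal(K'_\infty/K')$, with topological generator $\gamma$, and let $\eta:\Gamma\to\ZP$ be the isomorphism with $\eta(\gamma)=1$. By \cite[\S 3.3]{T}, we have $H^1(K',\CP)=K'\eta$, while $H^0$ and $H^1$ of $\CP(j)$ vanish for $j\neq0$.

We first show that
\begin{equation}\label{e:onto}
\theta:H^1(K',U)\to H^1(K',D^*\otimes\CP)=D^*\eta
\end{equation}
is surjective. By (C) and the hypothesis, $D_{\mathrm{cris}}(V^*(1))^{\varphi=1}=0$. In particular $H^0(K',V^*(1))=0$, so $H^2(K',V)=0$ by local duality. Thus $H^1(K',U)$ surjects onto $H^1(K',\omega^*\otimes\CP)$. It remains to prove the surjectivity of
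\begin{equation}\label{e:ht}
H^1(K',V)\to H^1(K',(D/\omega)^*\otimes\CP),
\end{equation}
whose target has dimension $(h-d)[K':\QP]$.

A class in the kernel of \eqref{e:ht} is an extension of $\QP$ by $V$ that splits over $\CP$. For $j\geq1$ we have $H^1(K',V\otimes\CP(j))=0$, so the splitting lifts step by step to $B_{\mathrm{dR}}^+$. Hence the kernel lies in $H^1_g(K',V)$. By Bloch and Kato \cite[Proposition 3.8 and Corollary 3.8.4]{BK}, this group is the annihilator of $H^1_e(K',V^*(1))$, and the exponential $D/\omega\to H^1_e(K',V^*(1))$ is bijective when $D_{\mathrm{cris}}(V^*(1))^{\varphi=1}=0$. So the kernel of \eqref{e:ht} has codimension at least $(h-d)[K':\QP]$. This proves that \eqref{e:ht} and \eqref{e:onto} are surjective.

Next we show that $H^1(K'_\infty,U)=0$. Put $H=\Gal(\overline K/K'_\infty)$. A continuous cocycle $\xi:H\to\cG_k(\fm_{\CP^\flat})$ has compact image, so it takes values in some $\cG_k(I_b)$. Modulo $I_{2b}$ it vanishes on an open normal subgroup $H'$. Shrink $H'$ so that its fixed field is $K''K_\infty$, with $K''/K'$ finite Galois and $K''K_\infty/K''$ totally ramified. The first paragraph of the proof of Lemma~\ref{l:descent}, applied to $K''/K'$, gives $\alpha\in(\CP^\flat)^{H'}$ with $\sum_{\tau\in H/H'}\tau\alpha=1$ and $v(\alpha)\geq-b/4$. As in that proof, the coboundary of $\sum_\tau\tau(\alpha)\xi_\tau\in\cG_k(I_{3b/4})$ moves $\xi$ into $\cG_k(I_{3b/2})$. Repeating with a new $H'$ at each step and summing the corrections, we see that $\xi$ is a coboundary.

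Now let $w\in D^*$. By the last two paragraphs there is a cocycle $\xi:\Gamma\to U^H$ such that
\[ \theta(\xi_\sigma)=\eta(\sigma)w+(\sigma-1)w' \qquad\big(\sigma\in\Gal(\overline K/K')\big) \]
for some $w'\in D^*\otimes\CP$. Taking $\sigma\in H$ shows that $w'\in D^*\otimes L$, since $\CP^H=L$. The point $x=\xi_\gamma$ has its components $x_m$ in $\cG(\fm_L)$. As $R'$ is $\Gamma$-invariant, $R'\theta(x)=w$.

For each $m$, choose $y\in P_0$ with $p^{-m}y\equiv x_m\bmod I_c$. By \eqref{e:pair}, Lemma~\ref{l:taylor} and (T2), we have $\kappa(y)-w=O(p^m)$. So $\kappa(P_0)$ is a dense subspace of the finite-dimensional space $D^*$, and hence equals $D^*$.
\end{proof}

We can now prove the first theorem of the introduction.

\begin{theorem}\label{t:main}
We have
\begin{equation}\label{e:shape}
\log N_n\ \asymp\ \fu^\circ+\sum_{0<s<1}p^{\lfloor(1-s)n\rfloor}\,\ft_s^\circ+p^n\,\ft^\circ.
\end{equation}
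For large $n$, the index $[G(K):N_n]$ equals $p^{\lambda n+\nu(n)}$, where $\nu$ is periodic and
\[ \lambda=\int_0^1\codim\Big(\fu+\sum_{t<s<1}\ft_s\Big)\,dt. \]
If $q$ is not an eigenvalue of $\Phi$ on $D$, then $\fu=\ft_1$. This applies to every abelian variety with potentially good reduction.
\end{theorem}

\begin{proof}
Let $\Phi$ act on $Y\otimes\QP$ by $q$. Using \eqref{e:split}, extend $\kappa$ to a $\Phi$-equivariant homomorphism
\[ \kappa:P\to D^*\oplus(Y\otimes\QP) \]
that kills torsion and sends $\mu\otimes z^j$ to $j\mu$. Define a $\QP$-linear map $\psi:D^*\oplus(Y\otimes\QP)\to\ft$ by $[K':K]^{-1}\Tr_{K'/K}\circ\pr$ on $D^*$ and by $\mu\mapsto\rho(\mu\otimes z)$ on $Y$. Then $\psi(D_s^*)=\ft_s$, and $\rho=\psi\circ\kappa$ by \eqref{e:factor}.

Let $W$ be the $\QP$-span of $\kappa(P^\Delta)$. It is stable under $\Phi$, so it has a slope decomposition $W=\bigoplus_{0<s\leq1}W_s$. Let $\cL_n$ be the $\ZP$-span of $\kappa(P_{(n)})$. It is bounded, because $p^aP_{(n)}\subseteq P\cap Q_n$. The $\cL_n$ increase and their union spans $W$. Thus, for large $n$, $\cL_n$ is a lattice in $W$, and Theorem~\ref{t:exact} gives
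\[ \log N_n=p^n\big(\psi(\cL_n)+\cB\big),\qquad \cL_{n+f}=\Phi^{-1}\cL_n. \]

Choose a multiple $r$ of $f$ such that $rs\in\Z$ for every slope $s$. Let $\delta$ be the automorphism of $W$ that acts by $p^{rs}$ on $W_s$. The eigenvalues of $\delta^{-1}\Phi^{r/f}$ are units, so its powers lie in a compact subgroup of $\mathrm{GL}(W)$. After replacing $r$ by a multiple, we may assume that it stabilizes $f$ consecutive lattices $\cL_n$. It commutes with $\Phi$, so it then stabilizes all later ones. Therefore, for large $n$ and all $m\geq0$,
\begin{equation}\label{e:period}
\log N_{n+rm}=p^{n+rm}\big(\psi(\delta^{-m}\cL_n)+\cB\big).
\end{equation}

Fix $n$. In a basis of $\ft^\circ$, the right side of \eqref{e:period} is spanned by the columns of a matrix whose entries are fixed polynomials evaluated at $p^m$. Its index in $\ft^\circ$ is determined by the least valuation of a maximal minor. The valuation of a nonzero polynomial at $p^m$ is an affine function of $m$ for large $m$, and so is a minimum of finitely many such valuations. Furthermore,
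\[ [G(K):N_n]=[\ft^\circ:\log N_n]\cdot[G(K)_{\mathrm{tors}}:N_n\cap G(K)_{\mathrm{tors}}], \]
and the last factor is eventually constant. Hence $v([G(K):N_n])$ is eventually affine on each residue class modulo $r$.

To find its rate of growth, note that $\cL_n$ is commensurable with $\bigoplus_s(\cL_n\cap W_s)$. So \eqref{e:period} gives
\begin{equation}\label{e:rough}
\log N_n\ \asymp\ \sum_{0<s\leq1}p^{\lfloor(1-s)n\rfloor}\,\psi(W_s)^\circ+p^n\,\ft^\circ.
\end{equation}
It follows that $\bigcap_n\log N_n$ is a lattice in $\psi(W_1)$. By compactness this intersection is $\log N_\infty$. Thus $\psi(W_1)=\fu$.

The projector $e_s$ onto the part of slope $s$ of $D^*\oplus(Y\otimes\QP)$ is a polynomial $\sum c_j\Phi^j$ with $c_j\in\QP$. The homomorphism
\[ P\to\ft,\qquad y\mapsto\psi\big(e_s\kappa(y)\big)=\sum_jc_j\,\rho(\Phi^jy), \]
is therefore $\Delta$-invariant. By summing over $\Delta$, we see that the images of $P^\Delta$ and of $P$ under it span the same subspace. The image of $P^\Delta$ spans $\psi(W_s)$. If $s<1$, the image of $P$ is $\psi(D_s^*)=\ft_s$, by Proposition~\ref{p:onto}. So \eqref{e:rough} becomes \eqref{e:shape}.

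Suppose that $q$ is not an eigenvalue on $D$. Then $Y=0$, since a split torus contributes that eigenvalue. Proposition~\ref{p:onto} lets us take $s=1$ in the preceding paragraph, and we get $\fu=\ft_1$. If $G$ is an abelian variety with good reduction over $K'$, the eigenvalues are Weil numbers of absolute value $q^{1/2}$, so none equals $q$.

Finally, choose a basis of $\ft^\circ$ adapted to the decreasing flag $\fu+\sum_{t<s<1}\ft_s$, for $0\leq t<1$. Give each basis vector the weight $s\in[0,1]$ such that it belongs to the flag exactly when $t<s$. By \eqref{e:shape}, scaling each vector of weight $s$ by $p^{\lfloor(1-s)n\rfloor}$ gives lattices that are $\asymp\log N_n$. The sum of $1-s$ over the basis is the integral $\lambda$. Hence $v([G(K):N_n])=\lambda n+O(1)$. The bounded term is eventually affine on each class modulo $r$, so it is eventually constant on each class.
\end{proof}

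\begin{remark}
Suppose $\cG$ has finite height and a single slope $s<1$. Then $\ft_s=\ft$, and $\psi(\cL_n)$ contains $\cB$ for large $n$. So \eqref{e:period} reads
\[ \log N_{n+r}=p^{(1-s)r}\log N_n, \]
and $\lambda=(1-s)[K:\QP]\dim G$. In dimension one, $s=1/h$ and we recover Hazewinkel's exponent. When $\lambda$ is not an integer, $\nu$ cannot be constant.
\end{remark}

\begin{remark}\label{r:lift}
If $G$ is a formal group of finite height without multiplicative part, and $D$ is formed over $K$, then dualizing gives
\[ \lambda=[K:\QP]\int_0^1\dim_K\Big(\omega\cap\bigoplus_{s\leq t}D_s\Big)\,dt. \]
Take $p$ odd and $K=\QP$. Over $\mathbb{F}_p$, consider the product of two groups of height $3$ with slopes $1/3$ and $2/3$. It has dimension $3$. As its lift to $\ZP$ varies, $\omega$ runs through a nonempty $p$-adically open set of $3$-dimensional subspaces of the $6$-dimensional space $D$ \cite[Chapter IV]{F1}. For a product of lifts, $\omega\cap D_{1/3}$ is a line and $\lambda=4/3$. For a generic lift, $\omega\cap D_{1/3}=0$ and $\lambda=1$.
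\end{remark}

\section{Applications}

We first use the slope decomposition of $D$ to compare the layers $K_n$ with arbitrary finite extensions. We then turn to torsors. The letter $C$ denotes constants that do not depend on the varying extension, point or torsor.

\begin{lemma}\label{l:power}
For every finite extension $M/K'$, every $y\in\fm_M$ and every $j\geq0$, we have $v\big(\Tr_{M/K'}y^{p^j}\big)\geq j-C$.
\end{lemma}

\begin{proof}
Add the Teichm\"uller representatives of the conjugates of $y$ in the ring of Witt vectors. The components $a_i$ of the sum are integral symmetric polynomials in these conjugates without constant term, so $a_i\in\fm_{K'}$. Comparing ghost components gives
\[ \Tr_{M/K'}y^{p^j}=\sum_{i\leq j}p^ia_i^{p^{j-i}}. \]
The $i$-th term has valuation at least $i+cp^{j-i}\geq j-C$.
\end{proof}

\begin{theorem}\label{t:uniform}
Let $G$ be a formal group, or an abelian variety with potentially good reduction. Let $0\leq t<1$, and let $\ell$ be a $K$-linear form on $\ft$ that kills $\ft_s$ for all $s>t$. Then every finite extension $F/K$ and every $x\in G(F)$ satisfy
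\begin{equation}\label{e:uniform}
v\big(\ell(\log N_{F/K}x)\big)\geq(1-t)\,v(\fD_{F/K})-C.
\end{equation}
Consequently $[G(K):N_{F/K}G(F)]\geq p^{\lambda_0v(\fD_{F/K})-C}$, where
\[ \lambda_0=\int_0^1\codim\Big(\sum_{s>t}\ft_s\Big)\,dt. \]
\end{theorem}

\begin{proof}
Put $M=K'F$ and $b=v(\fD_{M/K'})$, and write $\Tr$ for $\Tr_{M/K'}$. The degree $[M:F]$ is bounded, and $b\geq v(\fD_{F/K})-C$. So it is enough to prove
\[ v\big(\Tr\ell(\log x)\big)\geq(1-t)b-C\qquad\text{for }x\in G(M). \]

Suppose $G$ is an abelian variety, and let $M_0$ be the maximal unramified subextension of $M/K'$. Then $G(M)=G(M_0)+\cG(\fm_M)$. For $x\in G(M_0)$, the trace of $\log x$ lies in $[M:M_0]\log G(K')$. Also $v([M:M_0])\geq b-1$ by \cite[III, \S 6]{Se}. We may therefore assume in both cases that $x\in\cG(\fm_M)$.

The class of $\ell\circ\log$ lies in $\bigoplus_{s\leq t}D_s$. Let $\mathbf g$ be a column of quasi-logarithms without constant term that represents a basis of this space. Then $\ell\circ\log$ is a linear combination of the entries of $\mathbf g$ plus a bounded series. Elements of $\Tr\cO_M$ have valuation at least $b-1$, so the bounded series contributes a term of valuation at least $b-C$.

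We have $\mathbf g(X)=\Theta\,\mathbf g(X^q)+\mathbf b(X)$, where $\mathbf b$ is bounded and the matrix $\Theta$ represents $\Phi^{-1}$. The entries of $\Theta^j$ have valuation at least $-jft-C$. Iterating gives
\begin{equation}\label{e:iterate}
\Tr\mathbf g(x)=\Theta^m\,\Tr\mathbf g(x^{q^m})+\sum_{j<m}\Theta^j\,\Tr\mathbf b(x^{q^j}).
\end{equation}
The sum over $j$ has valuation at least $b-mft-C$.

For the other term, let $\alpha\neq0$ be a multi-index and $p^i$ the largest power of $p$ dividing all its entries. The coefficient of $X^\alpha$ in $\mathbf g$ has valuation at least $-i-C$, because the derivatives are bounded. The monomial $x^{\alpha q^m}$ is the $p^{i+mf}$-th power of an element of $\fm_M$. By Lemma~\ref{l:power}, the first term on the right of \eqref{e:iterate} has valuation at least $mf-mft-C$. Taking $m=\lfloor b/f\rfloor$ proves \eqref{e:uniform}.

To bound the index, apply \eqref{e:uniform} to a basis of the dual of $\ft$ adapted to the annihilators of the spaces $\sum_{s>t}\ft_s$. For each basis vector use the least admissible $t$, and use the trivial bound if there is none.
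\end{proof}

\begin{remark}
When $\fu=\ft_1$ we have $\lambda=\lambda_0$. By (T1) and Theorem~\ref{t:main}, the layers of every ramified $\ZP$-extension then attain the bound of Theorem~\ref{t:uniform} up to a constant factor.
\end{remark}

Now let $A/K$ be an abelian variety and take for $G$ its dual. Tate's local duality identifies $H^1(K,A)$ with the group of continuous characters of $G(K)$, and restriction is dual to the norm \cite[I.3]{Mi}. So a torsor under $A$ has a point over $K_n$ exactly when its character kills $N_n$. Theorem~\ref{t:main} therefore counts these torsors.

\begin{corollary}
For every abelian variety $A/K$ and all large $n$, the group $H^1(K_n/K,A(K_n))$ has order $p^{\lambda n+\nu(n)}$, where $\lambda$ and $\nu$ are the invariants of the dual of $A$. \qed
\end{corollary}

For good reduction and period prime to $p$, Lang and Tate \cite{LT} showed that the splitting fields of a torsor are detected by their ramification index. Our last result concerns periods that are powers of $p$.

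\begin{corollary}
Suppose $A$ has potentially good reduction of $p$-rank zero, and let $s<1$ be its largest slope. Every torsor under $A$ of period $p^m$ has a point over $K_n$ once $n\geq m/(1-s)+C$. If the reduction is supersingular, the least $n$ for which it has a point satisfies $|n-2m|\leq C$.
\end{corollary}

\begin{proof}
The dual $G$ has the same slopes as $A$, and $\fu=\ft_1=0$. Let $p^j$ kill the $p$-primary torsion of $G(K)$. For reduction of $p$-rank zero, Coates and Greenberg \cite[\S 4]{CG} proved that $H^1(K_\infty,A)[p^\infty]=0$. So each character of the finite group $G(K)/p^jG(K)$ kills some $N_n$, and $N_n\subseteq p^jG(K)$ for large $n$.

On $p^jG(K)$ the kernel of the logarithm has order prime to $p$, so it lies in every subgroup of $p$-power index. Hence \eqref{e:shape} gives, for large $n$,
\[ N_n\subseteq p^{\lfloor(1-s)n\rfloor-C}G(K). \]
A character of order $p^m$ thus kills $N_n$ once $n\geq m/(1-s)+C$.

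In the supersingular case $s=1/2$ and $\ft_{1/2}=\ft$. Then \eqref{e:shape} also gives $N_n\supseteq p^{\lfloor n/2\rfloor+C}G(K)$. So a character of order $p^m$ can kill $N_n$ only if $n\geq2m-C$.
\end{proof}

\begin{remark}
For principally polarized $A$ of dimension $g$ and $p$ odd, Clark \cite[Theorem 2]{Cl} splits every torsor of period $p^m$ over an extension of degree at most $g!\,p^{gm}$. For a fixed $A$ with potentially supersingular reduction, the last corollary replaces $gm$ by $2m+O(1)$. It also provides one cyclic extension that splits all torsors of that period at once.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} T.~All and B.~Waller, \emph{On a construction of $C^1(\ZP)$ functionals from $\ZP$-extensions of algebraic number fields}, arXiv preprint, 2014.

\bibitem{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

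\bibitem{BL} S.~Bosch and W.~L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991), 653--698.

\bibitem{Cl} P.~L. Clark, \emph{The period-index problem in WC-groups II: abelian varieties}, arXiv:math/0406135.

\bibitem{CG} J.~Coates and R.~Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996), 129--174.

\bibitem{Co} P.~Colmez, \emph{P\'eriodes $p$-adiques des vari\'et\'es ab\'eliennes}, Math. Ann. \textbf{292} (1992), 629--644.

\bibitem{FF} L.~Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem{F1} J.-M. Fontaine, \emph{Groupes $p$-divisibles sur les corps locaux}, Ast\'erisque \textbf{47--48} (1977).

\bibitem{F2} J.-M. Fontaine, \emph{Sur certains types de repr\'esentations $p$-adiques du groupe de Galois d'un corps local; construction d'un anneau de Barsotti--Tate}, Ann. of Math. \textbf{115} (1982), 529--577.

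\bibitem{H1} M.~Hazewinkel, \emph{On norm maps for one dimensional formal groups I: the cyclotomic $\Gamma$-extension}, J. Algebra \textbf{32} (1974), 89--108.

\bibitem{H2} M.~Hazewinkel, \emph{On norm maps for one dimensional formal groups II}, J. Reine Angew. Math. \textbf{268/269} (1974), 222--250.

\bibitem{H3} M.~Hazewinkel, \emph{On norm maps for one dimensional formal groups III}, Duke Math. J. \textbf{44} (1977), 305--314.

\bibitem{H4} M.~Hazewinkel, \emph{Norm maps for formal groups IV}, Michigan Math. J. \textbf{25} (1978), 245--255.

\bibitem{Ka} N.~Katz, \emph{Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums}, Automorphic forms, representation theory and arithmetic (Bombay, 1979), Springer, 1981, 165--246.

\bibitem{Kn} H.~Knospe, \emph{Iwasawa-theory of abelian varieties at primes of non-ordinary reduction}, Manuscripta Math. \textbf{87} (1995), 225--258.

\bibitem{Ko} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

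\bibitem{LT} S.~Lang and J.~Tate, \emph{Principal homogeneous spaces over abelian varieties}, Amer. J. Math. \textbf{80} (1958), 659--684.

\bibitem{LR} J.~Lubin and M.~Rosen, \emph{The norm map for ordinary abelian varieties}, J. Algebra \textbf{52} (1978), 236--240.

\bibitem{Man} Yu.~I. Manin, \emph{The theory of commutative formal groups over fields of finite characteristic}, Russian Math. Surveys \textbf{18} (1963), no.~6, 1--83.

\bibitem{Maz} B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

\bibitem{Mi} J.~S. Milne, \emph{Arithmetic duality theorems}, Academic Press, 1986.

\bibitem{PR} B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa $p$-adique locale et globale}, Invent. Math. \textbf{99} (1990), 247--292.

\bibitem{Sch} P.~Schneider, \emph{Arithmetic of formal groups and applications I: universal norm subgroups}, Invent. Math. \textbf{87} (1987), 587--602.

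\bibitem{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem{T} J.~Tate, \emph{$p$-divisible groups}, Proceedings of a conference on local fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem{W} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 59--89.

\end{thebibliography}

\end{document}
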